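# Highway Hulls for Arbitrary Networks in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *highway network* is a finite collection of segments, rays and lines in the plane, each with its own speed. A traveller may join or leave a highway anywhere, and moves at unit speed elsewhere. The *highway hull* of a point set $S$ is the smallest closed set that contains $S$ and every quickest path between two of its own points. Algorithms were known for one line and for special cases of two perpendicular lines.

We solve the problem for all networks. For $n$ points and a network of size $m$, we prove that the hull is a polygonal set with $O(nm)+m^{O(1)}$ edges, and we compute it exactly in $O(n\log^5 n)\cdot m^{O(1)}$ time. Highways may cross, and no general position is assumed. For every fixed network the running time is optimal up to a polylogarithmic factor.

## 1 Introduction

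When fast roads are laid over the plane, the natural distance between two places is the travel time. Shortest paths and Voronoi diagrams for this distance can be computed for arbitrary road networks [3, 7]. Convex hulls have lagged behind. Aloupis et al. [2] gave a near-linear algorithm for one infinite straight highway, and ended by asking about segments and about networks of crossing highways.

The difficulty is that the hull is defined recursively. Even for one line, repeatedly adding shortest paths need not terminate [2]. In a network, a point where a path joins one highway gives rise to points where paths join others, and these give rise to more. The hull may have holes, two points may be joined by a continuum of shortest paths, and there is no direction in which to sweep. It is not clear at first that the hull has a finite description.

We answer the question of [2] for arbitrary networks with finite speeds in the Euclidean plane. Section 2 shows that the recursion leaves almost no trace on the boundary. After a refinement of the network that does not depend on $S$, every turn of the boundary occurs at an input point, at a vertex of the network, or at a Snell projection of one of these. The proof shaves any other turn off the hull without destroying convexity. This already gives a polynomial-time algorithm. Section 3 applies that algorithm to at most eight boundary pieces at a time and obtains the near-linear bound.

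The closure of a set under shortest paths may lack some of its boundary edges [2]. Throughout, we work with the smallest *closed* set that is closed under shortest paths.

### 1.1 Related Work

The highway hull is due to Hurtado, Palop and Sacristán [10], and Palop [13] computed it for one line in $O(n^2)$ time. Aloupis et al. [2] obtained $O(n\log^2 n)$, and Dai, Kao and Lee [6] obtained $O(n\log n)$ in every $L_p$ metric. Chen and Chen [5] treat two perpendicular lines, in the $L_1$ metric or in the Euclidean metric with infinite speed. We know of no earlier algorithm for general networks, with any running time.

Geodesic hulls have also been computed in simple polygons [14] and in certain two-dimensional complexes of non-positive curvature [11, 12]. Shortest paths are unique in those spaces.

We borrow three ideas. Sliding a path between two roads is used by El Shawi, Gudmundsson and Levcopoulos [7]. Our shadows play the role of the walking regions of [2, 13]. Testing a connected set against many arcs by computing a single face is due to Agarwal and Sharir [1].

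## 2 The Structure of the Hull

### 2.1 Model

Split the highways at their crossings. The network then consists of *vertices* and relatively open *edges*, and $m$ is their total number. An edge $e$ has a finite speed $v_e>1$ and a *critical angle* $\beta_e=\arccos(1/v_e)$. Angles between lines are measured in $[0,\pi/2]$.

All paths are polygonal. "Shortest" refers to travel time, and $d(p,q)$ is the time of a shortest path. The parts of a path that run along an edge are *rides*, and its other segments are *walks*. A set is *convex* if it contains all shortest paths between any two of its points. We write $\mathcal H(X)$ for the smallest closed convex set containing $X$.

We use the real RAM, with constant-time operations on a constant number of polynomials of constant degree. A first-order formula with a constant number of variables and $N$ polynomials of constant degree can then be decided in $N^{O(1)}$ time. In the same time, the set it defines can be decomposed into cells of constant description, with a sample point in each [4].

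### 2.2 Observations

Shortest paths exist and obey Snell's law [3, 7]: away from vertices they bend only to join or leave an edge $e$, and then they turn by $\beta_e$.

Near a point $a$ of an edge $e$ we take $a$ as the origin and $e$ as the $x$-axis, and write $\beta=\beta_e$. The *feet* of $p=(x,y)$ are the points $p^\pm=x\pm|y|\cot\beta$ of the axis. Shortest paths between nearby points stay nearby, so the model with one line applies locally.

**Observation 1.** *Let $D$ be a small disc around a point $a$ that is not a vertex. If $a$ is on no edge, the only shortest path between two points of $D$ is the segment. If $a\in e$, a shortest path is a segment or, for points with $p^+<q^-$, the path through $p,p^+,q^-,q$. A segment making an angle of at least $\beta$ with $e$ is the only shortest path between its ends. A segment meeting $e$ at a positive angle below $\beta$ is not shortest.*

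A path is *taut* if each of its points other than a vertex, ends included, has a neighbourhood in the path that is a shortest path. A *string* is a taut path with no vertex in its interior. A single point counts as a string.

**Observation 2.** *Inside $D$, a taut path is a segment, or one ride with at most two walks whose directions are within $\beta$ of the riding direction. Hence a linear function whose level lines make an angle of at least $\beta$ with $e$ is weakly monotone along the path, and strictly monotone along the ride.*

An end of a segment $w$ is *critical* if it lies on an edge $e$ that makes the angle $\beta_e$ with $w$. The *forward half-edge* there is the one onto which a traveller arriving along $w$ can turn by $\beta_e$. A *rung* is a segment with two critical ends. Let $w_t$ denote the rungs parallel to it between the same two edges.

**Observation 3 (sliding).** *Fix a point on each of the two edges. All paths between these points that consist of a ride, a rung $w_t$ and a ride take the same time, provided that each ride lies on a forward half-edge or has length zero.*

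Indeed, moving an end forward by $s$ adds $s\cos\beta_e$ to the walk and saves $s/v_e$ on the ride.

Two points are joined by $O(m)$ strings with at most one ride, since the edge and the riding direction determine the path. Let $\delta(p,q)$ be the minimum of $|pq|$ and the times of the at most $2m$ paths that walk to a foot on a closed edge, ride, and walk from a foot.

Among the shortest paths from $p$ to $q$, choose one with the most vertices, and then with the fewest segments. It has at most one ride between consecutive vertices. Otherwise we could slide a rung until it meets a vertex or a ride vanishes (compare [7, Property 3]). Thus
$$d(p,q)=\min\Big\{\delta(p,q),\ \min_{u,u'}\big(\delta(p,u)+d(u,u')+\delta(u',q)\big)\Big\},$$
where $u,u'$ range over the vertices. The values $d(u,u')$ come from a shortest-path computation in a graph. So $d$ is described by $m^{O(1)}$ polynomials of constant degree, and a shortest path with $O(m)$ segments can be found in $m^{O(1)}$ time.

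A rung is *extendable* if appending short rides on both forward half-edges gives a shortest path. In each parallel family the extendable rungs form $m^{O(1)}$ intervals, computable in $m^{O(1)}$ time. We take the rungs at the endpoints of these intervals and declare their ends to be vertices. This changes neither distances nor hulls, and $m$ grows only polynomially. From now on the following holds.

**Observation 4.** *A rung is extendable if and only if the nearby parallel rungs are.*

Finally, all sufficiently large discs centred at the origin are convex. A shortest path leaving such a disc would have its farthest point at a bend on an almost radial edge. Both directions at the bend are within $\beta_e<\pi/2$ of the riding direction, so the distance from the origin is strictly monotone there, which is impossible. Hence the hull of a bounded set is compact and connected.

### 2.3 Walls

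In the rest of this section $G$ is the hull of finitely many strings, called *generators*. A *terminal* is a vertex, or an end of a generator that is not an interior point of any generator. We use the minimality of $G$ only in the following form.

**Lemma 1 (shaving).** *Let $U$ be relatively open in $G$. If $U$ meets no generator and no shortest path between points of $G\setminus U$, then $U$ is empty.*

*Proof.* The set $G\setminus U$ is closed and convex, and contains the generators. ∎

**Lemma 2.** *Let $a\in G$ be a non-terminal and $f$ a linear function with $f(a)=0$. If $a$ lies on an edge $e$ and $G\cap e$ accumulates at $a$, assume that the level lines of $f$ make an angle of at least $\beta_e$ with $e$. Then every small circle centred at $a$ contains a point of $G$ with $f\ge0$. How small depends only on $a$.*

*Proof.* Let $D$ be a small disc centred at $a$. By Observation 2, $f$ is monotone along every taut path in $G\cap D$. If $a$ is an interior point of a generator, one of the two points where that generator leaves $D$ will do.

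Otherwise no generator ends in $D$. Suppose that $f<\mu<0$ on $G\cap\partial D$, and let $U=\{z\in G\cap D:f(z)>\mu\}$. By monotonicity, no taut path in $G$ with both ends outside $U$ meets $U$. Since $a\in U$, this contradicts Lemma 1. ∎

Suppose that near $a$ the set $G$ lies in $\{f\le0\}$, and let $\eta$ be a coordinate along the line $\{f=0\}$ that vanishes at $a$. If Lemma 2 applies to $f+\varepsilon\eta$ for all small $\varepsilon>0$, then letting $\varepsilon\to0$ shows that $G$ contains an initial part of the half-line $\eta>0$. We call this argument *tilting*.

A *wall* is an open segment in $G$, not along an edge and containing no terminal, with a chosen *outer* side. We require that each of its points has a neighbourhood in which the open outer side misses $G$. The other side is the *inner* side. A critical end of a segment with a chosen outer side is *reflex* if the forward half-edge is on the outer side, and *convex* otherwise.

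**Lemma 3.**

*(a) Every boundary point of $G$ that is neither a terminal nor on an edge lies on a wall.*

*(b) The closure of a wall meets an edge $e$ only at an angle of at least $\beta_e$.*

*(c) A non-terminal end $a$ of a maximal wall is critical, and $G$ contains an initial part of the forward half-edge. If the end is convex, then near $a$ the set $G$ lies in the closed inner half-plane and contains no point of the wall's line beyond $a$.*

*Proof.* (a) Near such a point, $G$ is convex in the Euclidean sense. Take a supporting line and tilt in both directions.

(b) Suppose that a wall $w$ leaves $a\in e$ up and to the right at an angle below $\beta$. The shortest path from a point of $w$ to $a$ first walks down to $e$, so the side facing $e$ is the inner side.

Consider the triangle bounded by $w$, by $e$, and by the line of slope $\tan\beta$ through $(\varepsilon,0)$. Let $U$ be the part of $G$ in this triangle, excluding the last two sides. It is nonempty and relatively open, and for small $\varepsilon$ it contains no end of a generator.

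A taut path in $G$ with both ends outside $U$ is straight in $U$ and cannot cross $w$. If it meets $U$, it therefore contains a segment joining the two excluded sides. That segment meets $e$ at an angle below $\beta$, so the path is not taut. Lemma 1 gives a contradiction.

(c) Let $\ell$ be the line of the wall $w$, and fix $p\in w$ close to $a$.

Suppose first that points $q\in G$ strictly on the outer side of $\ell$ come arbitrarily close to $a$. The segment $qp$ is not in $G$, so it is not shortest. By Observation 1, $a$ lies on an edge and the feet of $p$ are not strictly on opposite sides of $a$. With (b), this makes $a$ critical.

Say that $w$ points up and to the right, so that $p^-=0<p^+$. The shortest path from $q$ to $p$ rides from $q^+<0$ to $a$, along the forward half-edge. The inequality $q^+<0$ puts $q$ on the same side of $\ell$ as that half-edge. So $a$ is reflex, and the claim holds.

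Otherwise $G$ lies in the closed inner half-plane near $a$. It has no nearby point of $\ell$ beyond $a$, since the segment to such a point would extend the wall. Tilting would produce such a point if $a$ were on no edge, or if the angle exceeded $\beta$. It would also do so if $a$ were critical and reflex, because the tilt then makes $\ell$ steeper. Hence $a$ is critical and convex.

In the same coordinates, every nearby point $q\ne a$ of $G$ on or below $e$ has $q^+<0$. Its shortest path to $p$ rides to $a$ along the forward half-edge. Such points exist, since otherwise $f=-y$ would contradict Lemma 2. ∎

### 2.4 Walls between Two Highways

Lemma 3 determines every maximal wall that has a terminal end. The other maximal walls are rungs. Rungs occur in natural networks, for instance between parallel highways of equal speed, and local arguments do not exclude them.

Call a segment $w$ with a chosen outer side *loose* if its closure contains an extendable rung that has at least one reflex end, and whose reflex ends are all ends of $w$.

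**Lemma 4.** *A maximal wall with no terminal end is not loose.*

*Proof.* Take a rung witnessing looseness and append short forward rides at its reflex ends. This gives a shortest path, and both its ends are in $G$ by Lemma 3(c). Slide the rung slightly to the outer side. The rides at reflex ends shorten, and a forward ride appears at a convex end. The result is another shortest path with the same ends, so it lies in $G$. But it runs along the outer side of the wall. ∎

**Lemma 5.** *Let $w$ be a wall with no terminal end. Suppose that each end is either critical and reflex, or a convex end of a maximal wall. If no generator overlaps $w$ in a segment, then $w$ is loose.*

*Proof.* Let $t$ be the signed distance from the line of $w$, positive on the inner side. Cap the strip $0\le t<\varepsilon$ at both ends of $w$. At a reflex end the cap lies on the edge through that end. At a convex end it is a perpendicular segment slightly beyond the end, and it misses $G$ for small $\varepsilon$ by Lemma 3(c).

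Let $U$ be the part of $G$ in the strip strictly between the caps. It is relatively open and contains $w$. Its frontier in $G$ lies on $\{t=\varepsilon\}$ and on the reflex caps. Take $\varepsilon$ so small that the only edges near $U$ are those meeting the closure of $w$. Also require that, between any two of these edges, extendability of the rungs parallel to $w$ is constant for $|t|<\varepsilon$ (Observation 4).

Consider a taut path in $G$ that meets $U$ and has both ends outside $U$. Let $\pi$ be the closure of a maximal subpath in $U$. Going into $\pi$ from either end, $t$ does not increase. This is clear at $t=\varepsilon$, and at a reflex cap it holds because $\pi$ leaves the edge at an angle of at least $\beta$. By Lemma 3(b) and Observation 2, $t$ is weakly monotone across each bend and strictly monotone on rides.

The minimum $t_0<\varepsilon$ of $t$ on $\pi$ is therefore attained on a whole segment $w'$ parallel to $w$. Each end of $w'$ either lies on a reflex cap, or is a bend onto a ride along which $t$ increases. So $w'$ is a rung, and these are its reflex and convex ends respectively.

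We check that $U$ meets no generator. A generator with an interior point in $U\cap\{t=0\}$ has a local minimum of $t$ there, and so overlaps $w$ by Observation 2. As this set contains no terminal, it contains no end of a generator either. For small $\varepsilon$, the set $U\cap\{t>0\}$ contains no end of a generator and no part of a generator parallel to $w$. The previous two paragraphs now exclude all generators.

By Lemma 1, some shortest path between points of $G\setminus U$ meets $U$. Consider its rung $w'$. If both ends were convex, we could slide $w'$ to a small negative $t$, lengthening both rides, and $G$ would have points just outside the wall. So $w'$ has a reflex end.

Slide $w'$ slightly to the inner side. A forward ride appears at each reflex end, and the ride at a convex end persists, so the new rung is extendable. By the choice of $\varepsilon$, the parallel rung at $t=0$ is extendable too. It shows that $w$ is loose. ∎

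### 2.5 A Polynomial-Time Algorithm

Let $\mathcal A$ be the arrangement of the following lines:

- the lines supporting edges or segments of generators;
- the lines through two terminals;
- the lines through a terminal that are horizontal, vertical, or make the critical angle with some edge.

Its cells are relatively open, of dimension 0, 1 or 2.

A *hole* of a compact connected polygonal set is a component of its complement in the sphere. It is an open disc, and we traverse its *boundary cycle* with the hole on the left.

**Theorem 1.** *The hull $G$ is a union of cells of $\mathcal A$, and its boundary cycles are taut at all non-terminals. If the generators are $n$ points, then the boundary turns only at terminals and at feet of terminals, and has $O(nm)+m^{O(1)}$ edges.*

*Proof.* A maximal wall with a terminal end lies on a line of $\mathcal A$ by Lemma 3(c). Any other maximal wall overlaps a generator by Lemmas 4 and 5. By Lemma 3(a), the lines of $\mathcal A$ thus cover $\partial G$, so each 2-cell is inside or outside $G$.

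Consider a 1-cell adjacent to no 2-cell of $G$. Apply Lemma 2 to the coordinate along the cell and to its negative. This shows that $G$ meets the cell in a relatively open set, and hence in all of it or none of it.

Now take a sector of a hole at a non-terminal $a$. If both its sides run along an edge, they are opposite, by Lemma 2. Otherwise one side is a wall $w$. If $a$ is interior to the maximal wall, the boundary is straight there, and taut by Lemma 3(b).

If $a$ is an end of the maximal wall, we claim that the other side is the forward half-edge, so that the bend is taut. If not, the other side is a wall between $w$ and that half-edge. At a convex end this wall would meet the edge at an angle below $\beta$, by Lemma 3(c). At a reflex end, the segments joining it to $w$ would be shortest paths across the sector. Both are impossible.

When the generators are points, every maximal wall has a terminal end, so every bend at a non-terminal is a foot of a terminal. A point has $O(m)$ feet, and refining the network does not add to them. Planarity gives the bound. ∎

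**Theorem 2.** *The hull of strings with $k$ segments in total can be computed in $(k+m)^{O(1)}$ time.*

*Proof.* Start with the closures of the cells that meet a generator. While a shortest path between two points of the current set meets another cell, add the closure of that cell. By Theorem 1 we stay inside $G$. The final set is closed and convex, so it equals $G$.

Each test asks for points $p,q,z$ in three given cells with $d(p,z)+d(z,q)=d(p,q)$. This is a sentence with a constant number of variables and polynomially many polynomials of constant degree. ∎

## 3 A Near-Linear Algorithm

### 3.1 Holes and Pieces

Let $K=\mathcal H(S)$, with $n=|S|\ge2$. We grow a compact connected polygonal set $A$ with $S\subseteq A\subseteq K$. When a boundary cycle passes through a point several times, we regard the passages as different points. A hole $h$ and its cycle then form a closed disc $\bar h$.

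A *crosscut* of $h$ is a shortest path whose interior lies in $h$ and whose ends lie on its cycle. If no hole has a crosscut, then $A$ is convex and $A=K$. We can therefore treat the holes independently.

Each cycle is divided by marked points, called *corners*, into closed *pieces*. Each piece is a string, and its outer side is its left side. We need one further invariant to keep the pieces small.

A *bridge* of an oriented string is a subsegment of one of its walks that avoids the ends of the string, and each of whose ends is either critical and reflex or a right turn of the string. A string is *regular* if it has at most one ride and all its bridges are loose. A regular string has at most three segments, and its subpaths are regular. **All pieces will be regular.**

Initially, $A$ is a union of shortest paths from one point of $S$ to all the others, each with $O(m)$ segments. Two of these paths cross only on the network, since switching from one to the other at the crossing gives a shortest path that bends there. After merging overlaps and subdividing at vertices, a sweep produces a plane graph of size $n\,m^{O(1)}$ in $O(n\log n)\,m^{O(1)}$ time.

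The two sides of its edges are the initial pieces. A bridge of such a piece is a shortest path with two reflex ends. Sliding it slightly to the inner side gives an extendable rung, so the bridge is extendable by Observation 4. Thus the initial pieces are regular.

### 3.2 Algorithm: Preliminary Lemmas

The basic operation is a *cut* of a hole $h$ along a crosscut $\gamma$ with ends $p$ and $q$. Take as generators the pieces containing $p$ or $q$, together with their neighbours. There are at most eight, so Theorem 2 gives their hull $G$ in $m^{O(1)}$ time. We have $\gamma\subseteq G\subseteq K$.

Let $h^+\subseteq\bar h$ consist of $h$ and the interiors of the generators. Let $C$ be the component of $G\cap h^+$ that contains the interior of $\gamma$. The cut adds the closure of $C$ to $A$. The interior of each generator is either contained in $C$, in which case the generator is *swallowed*, or disjoint from the closure of $C$ in $\bar h$.

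**Lemma 6.** *Each new hole is either a hole of $G$, or is bounded by an arc $I$ of the old cycle, possibly a single point, and by a part $\nu$ of a boundary cycle of $G$. The interiors of the arcs $I$ are disjoint and avoid $p$, $q$ and the swallowed pieces. The only terminals of $G$ in the interior of $\nu$ are vertices lying in $C$.*

*Proof.* Glue a half-disc to $\bar h$ along each swallowed piece, and let $\Delta$ be the interior of the resulting disc. Together with the half-discs, $C$ forms a connected, relatively closed subset $C'$ of $\Delta$. The new holes are the components $\Omega$ of $\Delta\setminus C'$.

The cycle of $\Omega$ cannot meet $\partial\Delta$ in two separate places, because an arc through $\Omega$ joining them would separate $C'$. At each point of this cycle inside $\Delta$, the sector of $\Omega$ is bounded by $G$. It is also free of $G$, since any part of $G$ in it would belong to $C$. So the part of the cycle inside $\Delta$ follows a boundary cycle of $G$. If it is the whole cycle, then $\Omega$ is a hole of $G$, because $G$ is connected.

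At an interior point of $I$, the whole sector of $h$ belongs to $\Omega$. This gives the second statement.

Finally, points of $h$ are not in $A$, so they are not ends of generators. Interior points of swallowed pieces are not terminals, by definition. ∎

We call $\nu$ a *chord*. The corners of the new hole are the ends of $I$, the old corners interior to $I$, and the vertices interior to $\nu$. A hole of $G$ has no crosscut, since $G$ is convex, and needs no further work.

**Lemma 7.** *Each piece of a chord is a regular string.*

*Proof.* Such a piece $\nu$ is a string by Theorem 1 and Lemma 3(b). Let $w$ be a bridge of $\nu$. It is a wall of $G$ whose ends are as in Lemma 5. If it runs along no swallowed piece, then all but finitely many of its points are in $h$. It then overlaps no generator, and is loose by Lemma 5.

Otherwise let $w_1$ be a maximal segment that $w$ shares in $\bar h$ with a swallowed piece $\sigma$. Both have the hole on their left, and $w_1$ lies in the interior of $\sigma$.

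At an end of $w_1$ interior to $w$, the piece $\sigma$ leaves the wall and stays in $G$, so it turns right. At an end of $w_1$ where $\nu$ turns right, $\sigma$ also turns right, by Lemma 3(c). Any other end of $w_1$ is a reflex end of $w$. Thus $w_1$ is a bridge of $\sigma$, and its reflex ends are ends of $w$. Since $\sigma$ is regular, $w_1$ is loose, and so is $w$.

If $\nu$ had two rides, the walk between two consecutive ones would be both a bridge and a maximal wall with no terminal end. This contradicts Lemma 4. ∎

For a hole with $k$ pieces, put $c(h)=k-2$. Call the hole *small* if $k\le2$.

**Lemma 8.** *Cut a hole $h$ that is not small. Let $h_1,h_2,\dots$ be the new holes that are neither small nor holes of $G$.*

*(a) If $C$ contains no vertex, then $\sum_i c(h_i)\le c(h)$.*

*(b) If, in addition, some $c(h_i)=c(h)$, then $p$ and $q$ lie on one piece, and $h_i$ arises by replacing that piece with a different string between the same corners.*

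*(c) If $C$ contains a vertex, then $\sum_i c(h_i)\le c(h)+m^{O(1)}$.*

*Proof.* If $C$ contains no vertex, $c(h_i)$ is the number of old corners interior to the arc of $h_i$. At least two old corners are interior to no arc. These are $p$ and $q$ if both are corners, and otherwise the ends of a swallowed piece. This proves (a).

In (b), one arc $I$ contains all the other corners in its interior. As $I$ lies on one side of $\gamma$, the two excluded corners are consecutive, and $p,q$ lie on the piece between them. The neighbours of this piece are generators, and they are not swallowed, since their far corners are interior to $I$. So the closure of $C$ misses their interiors, and $I$ ends exactly at the two excluded corners. The piece has changed because $\gamma$ is no longer in the hole.

In (c), every extra corner is a sector of a hole of $G$ at a vertex, and there are $m^{O(1)}$ of these. ∎

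We call a cut as in (b) *stationary*.

We store all edges created so far in the structure of Goodrich and Tamassia [8]. It supports ray shooting and insertions of vertices and edges in a connected plane subdivision of size $N$, in $O(\log^2N)$ time each. For the unbounded hole we add a large box, attached by one dummy segment through which rays are continued.

To perform a cut, triangulate $G$ and search the overlay of the triangulation with $h$, starting from $\gamma$. We follow edges of the triangulation by ray shooting, and pieces by moving along the cycle. Each piece contributes $m^{O(1)}$ vertices to the overlay. So if $r$ pieces meet the closure of $C$, the cut takes $O(r\log^2n)\,m^{O(1)}$ time and creates $r\,m^{O(1)}$ holes.

### 3.3 Conflict Queries

The *shadow* of a piece is the set of points reached by a shortest path that starts on the piece and initially runs into the hole. Two pieces, possibly equal, *conflict* if one meets the shadow of the other.

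The pieces containing the ends of a crosscut conflict. Conversely, a conflict gives a shortest path that starts into the hole and ends in $A$, and its part up to the first return to $A$ is a crosscut. A cut can only shrink the shadow of a surviving piece. A *run* is a sequence of consecutive pieces of one cycle.

**Lemma 9.** *Given a run of $r$ pieces, we can decide in $O(r\log^3n)\,m^{O(1)}$ time whether it contains a conflict. If it does, we can find in the same time a crosscut that starts on the run.*

*Proof.* A point $q$ is in the shadow of $\sigma$ if and only if there are $p\in\sigma$ and $z\ne p$ with the following properties:

- the segment $pz$ is a single walk or ride that starts into the hole;
- its time is $d(p,z)$;
- $d(p,z)+d(z,q)=d(p,q)$.

So each shadow is a union of $m^{O(1)}$ cells of constant description. We must decide whether the union $W$ of the run meets one of these cells.

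Clip the cells to a box containing $W$. From each cell remove the points within distance $\varepsilon$ of the part of its boundary that it does not contain, and then take the closed $\varepsilon'$-neighbourhood. Here $0<\varepsilon'\ll\varepsilon$ are infinitesimals, handled symbolically [4]. The resulting compact set meets $W$ exactly when the cell does. Both outcomes are now stable, so symbolic perturbation puts the boundary arcs in general position.

Test whether one point of $W$ lies in any of these sets. If it does not, then since $W$ is connected, $W$ meets one of them exactly when it meets the boundary of the face containing that point in the arrangement of their boundary arcs.

By Guibas, Sharir and Sifrony [9], one face in an arrangement of $N$ Jordan arcs, any two meeting at most $s$ times, has complexity $O(\lambda_{s+2}(N))$ and can be computed in $O(\lambda_{s+2}(N)\log^2N)$ time. Here $s$ is constant, so the Davenport–Schinzel function $\lambda_{s+2}(N)$ is $O(N\log N)$. A sweep tests the boundary of the face against $W$.

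An intersection identifies two conflicting pieces. We find a witnessing path with $O(m)$ segments in $m^{O(1)}$ time, and its first return to $A$ by ray shooting. ∎

### 3.4 Algorithm Outline

We apply the following recursive procedure to each initial hole.

If the hole $h$ is small, compute the hull $G$ of its pieces and add $G\cap h$ to $A$. Since $G$ contains the boundary of $h$, all remaining holes in $h$ are holes of $G$, and we are done.

Otherwise let $k_0$ be the number of pieces, $c_0=k_0-2$ and $J=\lceil\log_2k_0\rceil$. Querying the whole cycle after each cut would take quadratic time, so we search for conflicts in order of increasing span. Distances between pieces are counted along the cycle. We keep sets $M_0,\dots,M_J$ of pieces, each initially containing all of them, and repeat the following steps.

1. If all the sets are empty, stop.
2. Take the least $j$ with $M_j\ne\emptyset$ and a piece $x\in M_j$. Query the run of pieces within distance $2^{j+1}$ of $x$. We say that this query has *level* $j$.
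3. If there is no conflict, remove from $M_j$ all pieces within distance $2^j$ of $x$.
4. If there is a conflict, cut along the crosscut found. If $C$ contains no vertex and some new hole has $c>c_0/2$, it becomes the current hole. We then insert its chord into every set $M_i$, delete the pieces that are no longer on its cycle, and recurse on the other new holes. Otherwise we recurse on all new holes and stop. Holes of $G$ are always left alone.

The procedure maintains the following invariant:

> Every run of at most $2^j+1$ pieces whose first and last pieces conflict contains a member of $M_j$.

Step 3 preserves it, because such a run through a removed piece lies within the queried run. Step 4 preserves it, because a run that avoids the chord was a run before the cut, and shadows only shrink. So when Step 1 stops, the current hole has no crosscut. At the end $A=K$.

### 3.5 Running Time

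**Lemma 10.** *Excluding recursive calls, a call on a hole with $k_0$ pieces takes $O(k_0\log^4n)\,m^{O(1)}$ time.*

*Proof.* A cut that ends the call costs $O(k_0\log^3n)\,m^{O(1)}$, including its query. Define the *loss* of any other cut as the decrease in the number of pieces of the current hole. The losses are nonnegative and sum to at most $k_0$.

*Cuts.* At most $k_0$ cuts have positive loss, and each creates at most three new pairs of consecutive corners. The other cuts are stationary. Two corners are joined by $O(m)$ regular strings, and a string that has been replaced cannot return, since the hole shrinks. So there are $O(mk_0)$ cuts.

In each cut the closure of $C$ meets $O(1+\text{loss})$ pieces, because it misses all pieces interior to the arc $I$ of the current hole. The total cost of the cuts is within the bound.

*Queries that find a conflict.* At level 0 these have constant size. At level $j\ge1$ the sets $M_0,\dots,M_{j-1}$ are empty. No piece conflicts with itself, so the cut is not stationary.

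Consider the run joining the ends of the crosscut on the side away from $I$. By the invariant it has $\ell>2^{j-1}+1$ pieces. None of the $\ell-1$ corners within it is interior to $I$. Hence the loss is at least $\max(1,\ell-3)\ge2^{j-3}$. Every such query therefore has size $O(1+\text{loss})$, and their total size is $O(mk_0)$.

*Queries that find no conflict.* At level 0 each removes a member of $M_0$, so there are $O(mk_0)$ of them.

Fix $j\ge1$. Start a new *epoch* at each cut of level at least $j$. By the bound on losses there are $O(1+k_0/2^j)$ epochs. We claim that the surviving pieces inserted during an epoch lie in one run, and that the lengths of these runs sum to $O(mk_0)$ over all epochs.

For the first epoch, take the whole cycle. Any later epoch begins with one new chord, and $M_0,\dots,M_{j-1}$ contain nothing else. Each further cut in the epoch comes from a query of some level $i<j$, centred at a piece inserted in this epoch. Its chord replaces a part of the cycle containing the start of the crosscut, which lies in the queried run. So the run of the epoch grows by $O(2^i)=O(1+\text{loss})$. This proves the claim.

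After the last cut of an epoch, divide its run into blocks of at most $2^j$ consecutive pieces. No query of level $j$ takes place between two cuts of the same epoch, since such a query requires all lower sets to be empty. Later cuts never increase the distance between surviving pieces. So a query of level $j$ that finds no conflict removes from $M_j$ the entire block of its centre.

There are $O(1+mk_0/2^j)$ blocks. These queries thus have total size $O(mk_0)$ at each level.

Summing over the $J+1$ levels and applying Lemma 9 completes the proof. ∎

**Theorem 3.** *For any network of size $m$, the highway hull of $n$ points can be computed in $O(n\log^5n)\cdot m^{O(1)}$ time.*

*Proof.* The initial holes have $n\,m^{O(1)}$ pieces in total. A cut in which $C$ contains a vertex adds that vertex to $A$, so there are at most $m$ such cuts. By Lemma 8, the sum of $c$ over the unfinished holes that are not small is always $n\,m^{O(1)}$.

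Regard the initial holes, and the holes created by each of these at most $m$ cuts, as families of roots of recursion trees. Inside such a tree, a call spawns calls with $c\le c_0/2$. Ignoring small holes, their values of $c$ sum to at most $c_0$, by Lemma 8(a).

Each family thus has $O(\log(nm))$ levels of recursion, each of total size $n\,m^{O(1)}$. Lemma 10 bounds the cost of every level. Each small hole takes $m^{O(1)}$ time, which we charge to the step that created it. The boundary cycles of the final holes describe $K$. ∎

## 4 Discussion

We have shown that the highway hull is polygonal for every network, and that it can be computed in time near-linear in the number of points and polynomial in the size of the network. The ordinary convex hull is the special case of an empty network, so $\Omega(n\log n)$ time is necessary in general.

We have not tried to reduce the exponent of $m$. For a single line, the algorithm of [6] remains faster by a polylogarithmic factor. Can $O(n\log n)$ be reached for every fixed network? Is there an algorithm near-linear in $n+m$?

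Our results concern the closed hull, finite speeds and the real RAM. We have not treated bit complexity, other norms, or the variant in which boundary edges may be missing. It would also be interesting to know whether shaving and cutting extend to polyhedral terrains, for which the authors of [11] knew of no hull algorithm, or to weighted regions.
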